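\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{cor}{Corollary}
\newtheorem*{lem}{Lemma}
\newtheorem*{prop}{Proposition}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\subl}[1]{\subsection{}\label{#1}}
\newcommand{\bz}{\mathbf Z}
\newcommand{\bn}{\mathbf N}
\newcommand{\bq}{\mathbf Q}
\newcommand{\br}{\mathbf R}
\newcommand{\ba}{\mathbf A}
\newcommand{\Cd}{\mathcal D}
\newcommand{\Ct}{\mathcal T}
\newcommand{\Cp}{\mathcal P}
\newcommand{\Ck}{\mathcal K}
\newcommand{\Exp}{\operatorname{Exp}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\sz}{\operatorname{size}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\IC}{\operatorname{IC}}
\newcommand{\IH}{\operatorname{IH}}

\begin{document}

\title[Tree model for refined Donaldson--Thomas invariants]
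{Tree model for refined Donaldson--Thomas invariants of acyclic quivers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\subl{I10}
The aim of this paper is to give a counting rule for the intersection
cohomology of moduli spaces of representations of acyclic quivers. The rule
applies to all dimension vectors, divisible or not, and it counts the
irreducible summands for the Lefschetz action of~$\mathfrak{sl}_2$.

Let~$Q$ be a quiver without oriented cycles, with Euler form~$\chi$, and set
$\omega(d,e)=\chi(d,e)-\chi(e,d)$. Let~$d$ be a dimension vector and~$\theta$
a linear form with~$\theta(d)=0$. We say that~$\theta$ is \emph{generic
for}~$d$ if $\omega(e,e')=0$ whenever $0\le e,e'\le d$ and
$\theta(e)=\theta(e')=0$. The moduli space~$M_d^\theta$ of $\theta$-semistable
representations (cf.~\cite{Ki}) is projective and, in general, singular.
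If~$\theta$ is generic for~$d$ and stable representations exist then, by a
theorem of Meinhardt and Reineke~\cite{MR}, the refined Donaldson--Thomas
invariant of Kontsevich and Soibelman~\cite{KS1} is
$$
\Omega_d^\theta=\sum_j \dim\IH^j(M_d^\theta)\,v^{\,j-\dim M_d^\theta}.
$$
By the hard Lefschetz theorem,
\begin{equation}\label{eq:lef}
\Omega_d^\theta=\sum_{n\ge1}N_d^\theta(n)\,[n],\qquad
[n]=v^{n-1}+v^{n-3}+\dots+v^{1-n},
\end{equation}
with non-negative integers~$N_d^\theta(n)$. These are the successive
differences of the intersection Betti numbers. One would like to know what
they count.

\subl{I20}
The Harder--Narasimhan recursion of Reineke~\cite{Re1}
determines~$\Omega_d^\theta$, but it involves signs, denominators and a
plethystic logarithm. Combinatorial models have been found for symmetric
quivers, where no stability is involved (cf.~\cite{Re2,DoM,RRT}). For general
quivers there are the tropical formulae of~\cite{GPS} and the flow tree formula
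(cf.~\cite{AP,AB,Mo}). These are written in terms of rational invariants, so
that automorphism factors and multiple covers have to be removed afterwards, and
positivity is lost at that point. In rank two, the \emph{coefficients} of the
classical wall functions are counted in~\cite{BLM}. The invariants which concern
us are their \emph{exponents}.

Following~\cite{IP,Pa}, we measure a counting rule by the class~$\#P$ of
Valiant~\cite{Va}. A function lies in~$\#P$ if its value is the number of
elements of a set of words of polynomial length, membership in which can be
tested in polynomial time.

\subl{I30}
It is natural to work in a wider setting. Let~$\Cd=(I,\omega,(k_i)_{i\in I})$
consist of a finite set, an arbitrary skew-symmetric integral form on~$\bz^I$
and a positive integer for each~$i\in I$. Such a \emph{datum} determines a
quantum scattering diagram whose initial walls have exponents~$[k_i]$, and hence
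invariants~$\Omega_d^\theta(\Cd)$ (cf.~\ref{G20}). If all the~$k_i$ equal~$1$,
this is the quantum cluster scattering diagram of~$\omega$. If, in addition,
$\omega$ comes from an acyclic quiver, we recover the invariants of~\ref{I10}.

The closest earlier work is that of Davison and Mandel~\cite{DaM}. They proved
that the~$\Omega_d^\theta(\Cd)$ have non-negative coefficients. To do so they
adapted the perturbation argument of Gross, Hacking, Keel and
Kontsevich~\cite{GHKK}, which reduces the question to diagrams with two initial
walls, and applied~\cite{MR} to the latter. The moduli spaces which occur in
that reduction need not be proper. Accordingly, they obtained the Lefschetz
property in the acyclic case and left it as a conjecture in general.

\subl{I40}
We now state our results. In~\ref{T20} we define, by recursion, a finite
set~$\Ct(\Cd,d,\theta)$ of labelled rooted trees. Each tree~$T$ carries a
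positive integer~$\sz T$.
\begin{thm}\label{thm1}
Let~$\Cd$ be any datum, let~$d\in\bn^I$ be non-zero and
let~$\theta:\bz^I\to\bz$ be generic for~$d$. Then
$$
\Omega_d^\theta(\Cd)=\sum_{T\in\Ct(\Cd,d,\theta)}[\sz T].
$$
\end{thm}
In particular, \eqref{eq:lef} holds for every datum, and~$N_d^\theta(n)$ is the
number of trees of size~$n$. The Lefschetz property of quantum theta functions
follows (cf.~\ref{T60}). Our main result is that the trees form a counting rule
in the sense of~\ref{I20}.
\begin{thm}\label{thm2}
Write~$\Cd$, $d$ and~$n$ in unary and~$\theta$ in binary, the number of vertices
being unbounded. There is a function in~$\#P$ whose value
at~$(\Cd,d,\theta,n)$ equals~$N_d^\theta(n)$ whenever~$\theta$ is generic
for~$d$. The same holds for the coefficients of~$\Omega_d^\theta(\Cd)$.

In particular, the intersection Betti numbers of the varieties~$M_d^\theta$
of~\ref{I10}, and their successive differences up to the middle degree, lie
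in~$\#P$.
\end{thm}
These numbers are $\#P$-hard to compute (cf.~\ref{T50}), so the class cannot be
improved.

The idea of reducing to two walls is taken from~\cite{GHKK,DaM}, and the flow
along which we move the stability is the one used in~\cite{KS2,AP,AB}. We add
two things. First, a theorem on Schur expansions (Proposition~\ref{K10}) allows
us to treat an entire Lefschetz multiplet as a single vertex. Second, we keep
equal multiplets together instead of separating them. Thus no denominators
appear and the trees stay small.

Let us make clear what is not claimed. Some leaves of our trees are labelled by
an integer between~$1$ and a multiplicity attached to a datum with two vertices.
We prove, by geometry, that these multiplicities are non-negative, and we
compute them in polynomial time. We do not have a bijective model for them. Thus
for a Kronecker quiver itself Theorem~\ref{thm2} says no more than that. Also,
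if a quiver has oriented cycles then~$\Omega_d^\theta(\Cd)$ is the invariant of
its cluster scattering diagram, and not that of its moduli space.

\section{Preliminaries and notations}

\subl{P10}
Let~$K=\bq((y^{-1}))$ and set~$v=-y$. Define Adams operations on~$K$
by~$\psi_n(y)=y^n$. Symmetric functions are evaluated at elements of~$K$ by
sending the $n$th power sum to~$\psi_n$. We call a finite sum of the
polynomials~$[n]$, $n\ge1$, a \emph{Lefschetz polynomial}. These are the
characters of finite dimensional $\mathfrak{sl}_2$-modules in the variable~$v$.
They are closed under sums and products.
\begin{lem}
If~$P$ is a Lefschetz polynomial and~$s_\lambda$ is a Schur function,
then~$s_\lambda(P)$ is a Lefschetz polynomial.
\end{lem}
\begin{proof}
By the Littlewood--Richardson expansion of~$s_\lambda(P+P')$, we may assume that
$P=[k]=(-1)^{k-1}(y^{k-1}+\dots+y^{1-k})$. Let~$V$ be the simple module of
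dimension~$k$. If~$k$ is odd, $s_\lambda([k])$ is the Schur polynomial
in~$v^{k-1},\dots,v^{1-k}$, which is the character of~$S_\lambda V$. If~$k$ is
even, the identity $s_\lambda(-Z)=(-1)^{|\lambda|}s_{\lambda'}(Z)$ shows that it
is the character of~$S_{\lambda'}V$, where~$\lambda'$ is the conjugate
partition.
\end{proof}

\subl{P20}
Let~$I$ be a finite set and~$\omega$ a skew-symmetric integral form on~$\bz^I$.
Denote the standard basis by~$e_i$, $i\in I$, and set~$|d|=\sum_i d_i$. Vectors
are compared coordinate-wise. Consider the algebra of formal series
$\sum_{d\in\bn^I}g_dx^d$, $g_d\in K$, with the product
$$
x^dx^e=v^{\omega(d,e)}x^{d+e}.
$$
Write~$x_i=x^{e_i}$, and let~$G$ be the group of series with constant term~$1$.
The series supported on~$\{e:e\not\le d\}$ form a two-sided ideal~$J_d$.

Let~$f$ be a series without constant term such that~$\omega$ vanishes on its
support. Put~$\psi_n(x^d)=x^{nd}$ and
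$$
\Exp f=\exp\sum_{n\ge1}\frac{\psi_n(f)}n,\qquad
E(f)=\Exp\frac{f}{v-v^{-1}}.
$$
Every element of~$G$ on whose support~$\omega$ vanishes equals~$E(f)$ for a
unique~$f$.

Given a linear form~$\theta:\bz^I\to\br$, let~$G^\theta_+$, $G^\theta_0$
and~$G^\theta_-$ be the subgroups of~$G$ consisting of series whose non-constant
terms satisfy~$\theta>0$, $\theta=0$ and~$\theta<0$ respectively. By induction
on~$|d|$, every~$g\in G$ factors uniquely as
\begin{equation}\label{eq:fact}
g=g_+^\theta\,g_0^\theta\,g_-^\theta,\qquad
g^\theta_\pm\in G^\theta_\pm,\quad g^\theta_0\in G^\theta_0.
\end{equation}
We call~$g_0^\theta$ the \emph{middle factor}. All of the above remains true
modulo~$J_d$. Modulo~$J_d$, the factorisation depends only on the signs of
the~$\theta(e)$, $0\le e\le d$.

\subl{P30}
Let~$Q$ be any finite quiver with the set of vertices~$I$. Set
$$
\chi(d,e)=\sum_i d_ie_i-\sum_{i\to j}d_ie_j,\qquad
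\omega(d,e)=\chi(d,e)-\chi(e,d),
$$
where in the first formula~$d_i$ and~$e_i$ denote coordinates. A complex
representation of dimension~$d$ is $\theta$-semistable if~$\theta(d)=0$
and~$\theta\le0$ on the dimension vectors of its subrepresentations.
Let~$\mathfrak M_d$ and~$\mathfrak M_d^\theta$ be the stacks of all and of
semistable representations. We identify the class of the affine line with~$v^2$.
By~\cite{Re1}, the Harder--Narasimhan stratification gives
\begin{equation}\label{eq:HN}
\Big(\sum_d v^{\chi(d,d)}[\mathfrak M_d]\,x^d\Big)^\theta_0
=\sum_{\theta(d)=0}v^{\chi(d,d)}[\mathfrak M_d^\theta]\,x^d.
\end{equation}

We will need a relative version. Let~$S=\coprod_d S_d$ be a graded commutative
monoid in the category of varieties. Let~$\Ck(S)$ be the product of the
Grothendieck groups of mixed Hodge modules on the~$S_d$, tensored with~$\bq$,
with~$v^{\pm1}$ and the inverses of the~$v^{2n}-1$ adjoined. Convolution and
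symmetric powers make~$\Ck(S)$ a $\lambda$-ring in which~$\psi_n(y)=y^n$. Direct
image with compact supports along a morphism of such monoids is a homomorphism of
$\lambda$-rings (cf.~\cite{MSS,MR}). A stack over~$S_d$ has a class in~$\Ck(S)$.
Suppose that we are given maps~$\mathfrak M_d\to S_d$ which are additive on
short exact sequences. Then the Harder--Narasimhan strata map to products of
semistable stacks over~$S$, and so~\eqref{eq:HN} holds in~$\Ck(S)$.

Suppose now that~$\omega$ vanishes on~$\bn^I\cap\ker\theta$, and
let~$M=\coprod_{\theta(d)=0}M_d^\theta$, which is a monoid under direct sum.
Let~$\IC_d\in\Ck(M)$ be zero if there is no stable representation of
dimension~$d$. Otherwise let it be $v^{-\dim M_d^\theta}$ times the class of the
intersection complex extending the constant sheaf, placed in degree zero, on the
stable locus. The main theorem of~\cite{MR} states that
\begin{equation}\label{eq:MR}
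\sum_{\theta(d)=0}v^{\chi(d,d)}[\mathfrak M_d^\theta\to M_d^\theta]\,x^d
=E\Big(\sum_{d\ne0}\IC_d\,x^d\Big)\qquad\text{in }\Ck(M).
\end{equation}

\section{General properties of the invariants}

\subl{G10}
Fix~$d\in\bn^I$. We say that~$\theta'$ \emph{refines}~$\theta$ if~$\theta'(e)$
has the sign of~$\theta(e)$ for all~$0\le e\le d$ such that~$\theta(e)\ne0$.
Let~$g\in G$ and suppose that~$\theta$ is generic for~$d$. Then
$$
g_0^\theta\equiv E\Big(\sum_{0<e\le d,\ \theta(e)=0}\Omega_e^\theta(g)\,x^e\Big)
\pmod{J_d}
$$
for unique~$\Omega_e^\theta(g)\in K$. The element~$\Omega_e^\theta(g)$ depends
only on~$g$ modulo~$J_e$.
\begin{lem}
Suppose that~$\theta'$ refines~$\theta$.
\begin{enumerate}
\item[(i)] For all~$g\in G$ one has
$g_0^{\theta'}\equiv(g_0^\theta)_0^{\theta'}\pmod{J_d}$.
\item[(ii)] If~$\theta$ is generic for~$d$ and~$\theta'(d)=0$, then~$\theta'$ is
generic for~$d$ and $\Omega_d^{\theta'}(g)=\Omega_d^\theta(g)$.
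\end{enumerate}
\end{lem}
\begin{proof}
Modulo~$J_d$ we have~$G_\pm^\theta\subset G_\pm^{\theta'}$. Substituting the
$\theta'$-factorisation of~$g_0^\theta$ into~\eqref{eq:fact}, we obtain~(i). In
the situation of~(ii), the monomials which occur in~$g_0^\theta$ modulo~$J_d$
commute. Its $\theta'$-factorisation is therefore obtained by splitting the
argument of~$E$ according to the sign of~$\theta'$.
\end{proof}

\subl{G20}
For~$d\ne0$ let~$\ell_d(g)$ be the coefficient of~$x^d$
in~$\log g_0^{\omega(\cdot,d)}$. Since~$\omega(d,d)=0$, it is the sum of~$g_d$
and of an expression in the~$g_e$, $e<d$. Hence the~$\ell_d(g)$ can be
prescribed arbitrarily and they determine~$g$. This is the parametrisation of
scattering diagrams by their initial data (cf.~\cite{KS2,GHKK}).
\begin{defn}
Given a datum~$\Cd=(I,\omega,(k_i))$, let~$A(\Cd)\in G$ be the element such that
$$
\sum_{d\ne0}\ell_d(A(\Cd))\,x^d=\sum_{i\in I}\log E([k_i]x_i).
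$$
For~$\theta$ generic for~$d$, set~$\Omega_d^\theta(\Cd)=\Omega_d^\theta(A(\Cd))$.
\end{defn}
By uniqueness, $\Omega_d^\theta(\Cd)$ does not change if we replace~$I$ by the
support~$\supp d$.
\begin{lem}
Suppose that~$\#\supp d\ge2$. Let~$\theta$ refine~$\omega(\cdot,d)$ and suppose
that, for~$0\le e\le d$, one has~$\theta(e)=0$ if and only if~$e\in\bq d$.
Then~$\Omega_d^\theta(\Cd)=0$.
\end{lem}
\begin{proof}
We work modulo~$J_d$. Let~$h=A(\Cd)_0^{\omega(\cdot,d)}$. By
Lemma~\ref{G10}(i), $A(\Cd)_0^\theta=h_0^\theta$. By the Campbell--Hausdorff
formula, $\log h-\log h_+^\theta-\log h_0^\theta-\log h_-^\theta$ is a linear
combination of commutators~$[x^e,x^{e'}]$ with~$\omega(e,d)=\omega(e',d)=0$.
If~$e+e'\in\bq d$, then~$\omega(e,e')=\omega(e,e+e')=0$ and the commutator
vanishes. Hence~$\log h_0^\theta$ is the part of~$\log h$ supported on~$\bq d$,
that is, $\sum_{e\in\bq d}\ell_e(A(\Cd))x^e$. This is zero by definition.
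\end{proof}

\subl{G30}
We call a datum \emph{ordered} if~$I=\{1,\dots,p\}$ and~$\omega(e_i,e_j)\ge0$
for all~$i<j$.
\begin{lem}
If~$\Cd$ is ordered, then $A(\Cd)=E([k_1]x_1)\cdots E([k_p]x_p)$.
\end{lem}
\begin{proof}
Let~$g$ be the product. To compute~$\ell_d(g)$ we may assume that~$I=\supp d$.
If~$\omega=0$, then $\log g=\sum_i\log E([k_i]x_i)$ and~$g$ is its own middle
factor, as required. Otherwise~$\#I\ge2$ and we must show that~$\ell_d(g)=0$.
Let~$i$ be minimal such that~$\omega(e_i,\cdot)\ne0$. The factors preceding the
$i$th one are central, so~$g=E([k_i]x_i)g'$, where~$g'$ does not involve~$x_i$.
Moreover, $\omega(e_i,d)>0$. Therefore~$g$ and~$g'$ have the same middle factor
for~$\omega(\cdot,d)$. It does not involve~$x_i$, whilst~$d_i>0$.
\end{proof}
\begin{cor}
Let~$Q$ be acyclic, let~$\Cd$ be given by its form~$\omega$ with all~$k_i=1$,
and let~$\theta$ be generic for~$d$. Then
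$\Omega_d^\theta(\Cd)=\sum_j\dim\IH^j(M_d^\theta)v^{j-\dim M_d^\theta}$ if there
is a stable representation of dimension~$d$, and~$\Omega_d^\theta(\Cd)=0$
otherwise.
\end{cor}
\begin{proof}
Number the vertices so that arrows go from larger to smaller indices. Then~$\Cd$
is ordered. By Euler's identity, $E(x)=\sum_n v^{n^2}x^n/[GL_n]$. The Lemma now
gives $A(\Cd)=\sum_e v^{\chi(e,e)}[\mathfrak M_e]x^e$. Perturb~$\theta$ to a real
form which has the same signs on all~$0\le e\le d$ and whose rational kernel is
spanned by those~$e$ among them with~$\theta(e)=0$. This changes
neither~$M_d^\theta$ nor~$\Omega_d^\theta(\Cd)$, and now~$\omega$ vanishes
on~$\bn^I\cap\ker\theta$. It remains to apply~\eqref{eq:HN} and the direct image
of~\eqref{eq:MR} to a point in each degree.
\end{proof}

\section{Data with two vertices}

\subl{K10}
Throughout this section~$I=\{1,2\}$, $\omega(e_1,e_2)=m>0$ and~$d=(a,b)$
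with~$a,b>0$. We take~$\theta$ such that~$\theta(d)=0$ and~$\theta(e_1)<0$. It is
unique up to a positive scalar.

Extend the coefficients by the symmetric functions in two alphabets~$X$ and~$Y$,
with their usual Adams operations, and set~$g=E(Xx_1)E(Yx_2)$. By homogeneity,
$$
F(X,Y):=\Omega_d^\theta(g)=\sum_{\lambda\vdash a,\ \mu\vdash b}
c_{\lambda\mu}\,s_\lambda(X)s_\mu(Y),
$$
where the~$c_{\lambda\mu}$ lie in~$\bq[v^{\pm1},(v^{2n}-1)^{-1}:n\ge1]$. The
formation of~$F$ commutes with the specialisation of~$X$ and~$Y$ to elements of
any $\lambda$-ring over that ring.
\begin{prop}
Every~$c_{\lambda\mu}$ is a Lefschetz polynomial.
\end{prop}
\begin{proof}
Let~$Q$ be the quiver with one loop at each of the vertices~$1$, $2$ and
with~$m$ arrows from~$2$ to~$1$. Its skew form is~$\omega$,
and~$\chi(d,d)=-mab$. Set $S_{(a',b')}=\Sym^{a'}\ba^1\times\Sym^{b'}\ba^1$. The
characteristic polynomials of the loops define maps~$\mathfrak M_e\to S_e$ which
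are additive on exact sequences. Since the only oriented cycles of~$Q$ are powers
of the loops, $S_e$ is the affine quotient of the space of representations. Thus
the induced map~$\pi:M_e^\theta\to S_e$ is projective.

Let~$\xi_i\in\Ck(S)$ be $v^{-1}$ times the class of the constant sheaf
on~$S_{e_i}=\ba^1$. The simple representations of a single loop are
one-dimensional, so~\eqref{eq:MR} for that quiver reads
$\sum_n[\mathfrak M_{ne_i}\to S_{ne_i}]x_i^n=E(\xi_ix_i)$. Furthermore,
$\mathfrak M_{(a',b')}$ is a vector bundle of rank~$ma'b'$ over
$\mathfrak M_{a'e_1}\times\mathfrak M_{b'e_2}$. It follows that
$$
\sum_e v^{\chi(e,e)}[\mathfrak M_e\to S_e]\,x^e=E(\xi_1x_1)E(\xi_2x_2).
$$
Take middle factors, using~\eqref{eq:HN} over~$S$, and compare with the direct
image of~\eqref{eq:MR} under~$\pi$. We obtain
\begin{equation}\label{eq:rel}
\pi_*\IC_d=\sum_{\lambda,\mu}c_{\lambda\mu}\,s_\lambda(\xi_1)s_\mu(\xi_2).
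\end{equation}

Consider the linear map from the degree~$d$ part of~$\Ck(S)$ to the
$\bq(y)$-vector space with a basis indexed by simple perverse sheaves on~$S_d$,
which sends a pure Hodge module of weight~$w$ to~$y^w$ times the class of its
underlying perverse sheaf. We apply it to both sides of~\eqref{eq:rel}.

The direct image of~$\bq_{\ba^a}[a]$ under the finite map~$\ba^a\to\Sym^a\ba^1$
is the sum, over~$\lambda\vdash a$, of the Specht module of~$\lambda$ tensored
with a simple perverse sheaf~$\Cp_\lambda$. The~$\Cp_\lambda$ are pairwise
non-isomorphic and pure of weight~$a$. The image of~$s_\lambda([\bq_{\ba^1}])$
is therefore~$(-y)^a[\Cp_\lambda]$. Since~$\xi_1=-y^{-1}[\bq_{\ba^1}]$, we have
$s_\lambda(\xi_1)=(-y)^{-a}s_{\lambda'}([\bq_{\ba^1}])$. So the right hand side
of~\eqref{eq:rel} is sent to
$\sum c_{\lambda\mu}[\Cp_{\lambda'}\boxtimes\Cp_{\mu'}]$.

If~$\IC_d=0$, we conclude that all the~$c_{\lambda\mu}$ vanish. Otherwise
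let~$\mathcal H^j$ be the $j$th perverse cohomology of the direct image of the
perverse intersection complex of~$M_d^\theta$. It is pure of
weight~$\dim M_d^\theta+j$, so the left hand side of~\eqref{eq:rel} is sent
to~$\sum_jv^j[\mathcal H^j]$. By the decomposition theorem and the relative hard
Lefschetz theorem (cf.~\cite{BBD,Sa}), the~$\mathcal H^j$ are semisimple and the
$j$th power of a relatively ample class maps~$\mathcal H^{-j}$ isomorphically
onto~$\mathcal H^j$. Hence
$$
c_{\lambda\mu}=\sum_jv^j
\dim\operatorname{Hom}(\Cp_{\lambda'}\boxtimes\Cp_{\mu'},\mathcal H^j)
$$
is the character of an $\mathfrak{sl}_2$-module.
\end{proof}
\begin{cor}
For the datum with~$k_1=k$ and~$k_2=l$ one has
$$
\Omega_{(a,b)}^\theta=\sum_{n\ge1}K^m_{k,l}(a,b;n)\,[n],
$$
where the~$K^m_{k,l}(a,b;n)$ are non-negative integers, almost all zero.
\end{cor}
\begin{proof}
By Lemma~\ref{G30} the left hand side is~$F([k],[l])$. Apply the Proposition and
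Lemma~\ref{P10}.
\end{proof}
For example, $F=[m]XY$ if~$a=b=1$, so that~$K^m_{k,l}(1,1;n)$ is the multiplicity
of~$[n]$ in~$[k][l][m]$.

\subl{K20}
The next Lemma contains the estimates needed for Theorem~\ref{thm2}.
\begin{lem}\leavevmode
\begin{enumerate}
\item[(i)] Let~$C$, $w_1$, $w_2$ be positive integers such that $m\le Cw_1w_2$,
$k\le Cw_1^2+2$ and~$l\le Cw_2^2+2$. If~$K^m_{k,l}(a,b;n)\ne0$, then
$n\le C(aw_1+bw_2)^2+2$.
\item[(ii)] The integer~$K^m_{k,l}(a,b;n)$ can be computed in time polynomial in
$m+k+l+a+b+n$.
\end{enumerate}
\end{lem}
\begin{proof}
Extend~$w(e_i)=w_i$ linearly. Let~$R$ be the set of series whose coefficient
at~$x^e$ has degree at most~$Cw(e)^2$ in~$y$, for all~$e$. Since
$|\omega(e,e')|\le Cw(e)w(e')$, it is a subring, and it is stable under
the~$\psi_n$. It contains~$[k]x_1/(v-v^{-1})$, whose coefficient has
degree~$k-2$, and likewise~$[l]x_2/(v-v^{-1})$. So it contains
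$A=E([k]x_1)E([l]x_2)$, the three factors of~$A$, and the series~$f$ such
that~$A_0^\theta=\Exp f$. The coefficient of~$x^d$ in~$f$ is
$\Omega_d^\theta/(v-v^{-1})$, whence~(i).

For~(ii) take~$w_1=w_2=1$ and~$C=\max\{m,k,l\}$, and set~$L=C|d|^2+2$.
Then~$y^{-L}R$ is an ideal of~$R$ stable under the~$\psi_n$. The class of~$f$
modulo~$y^{-L}R$ and~$J_d$ determines the terms of~$\Omega_d^\theta$ of
non-negative degree, and hence the required multiplicities. In that quotient a
series has~$(a+1)(b+1)$ coefficients, each with~$L$ terms.

To compute~$\exp$ and~$\log$ of commuting series, use the relation
$\partial g=g\,\partial\log g$, where~$\partial x^e=|e|x^e$. The three factors
of~$A$ are found from~\eqref{eq:fact}, and~$f$ is found from~$\log A_0^\theta$ by
M\"obius inversion. This requires polynomially many operations, and the
series~$g$ and~$\partial\log g$ which occur have integer coefficients.

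It remains to bound these integers. In each of the recursions, a coefficient
at~$x^e$ is, up to a factor~$|e|^{\pm1}$, a given term plus a signed sum of
polynomially many products of two or three earlier coefficients, whose $x$-degrees
add up to~$e$. By induction, the sum of the absolute values of its terms is at
most~$B^{2|e|-1}$, where~$B$ is a polynomial multiple of a bound for the given
terms. We use a fixed number of recursions, and the terms of the initial series
are bounded by~$C$. So all the integers have polynomial length.
\end{proof}

\section{Tree model for the invariants}

In this section all forms~$\theta$ chosen in the construction are integral. Whenever a
vector~$d$ is fixed, we replace~$I$ by~$\supp d$, numbered as~$\{1,\dots,p\}$, and
we set~$W=\max_{i,j}|\omega(e_i,e_j)|$.

\subl{T10}
Let~$\theta(d)=0$. We first perturb~$\theta$ in an explicit way. Put
$H=2W|d|^3+|d|$ and~$B=2|d|H+2$, and define
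$$
\theta^\natural(f)=B^{p+1}\theta(f)+\sum_{i=1}^pB^i\big(|d|f_i-|f|d_i\big),
\qquad \theta_t=\theta^\natural+t\,\omega(\cdot,d),\quad t\ge0.
$$
Then~$\theta_t(d)=0$ for all~$t$. Let $Z_t=\{e:0\le e\le d,\ \theta_t(e)=0\}$. We
call~$t$ a \emph{wall} if~$Z_t\not\subset\bq d$.
\begin{lem}
The form~$\theta^\natural$ refines~$\theta$. There are finitely many walls, and
they are positive rational numbers with denominators at most~$W|d|^2$. If~$t$ is a
wall, then~$Z_t$ spans a plane on which~$\omega$ is non-degenerate.
\end{lem}
\begin{proof}
Let~$f\in\bz^I$ satisfy~$\sum_i|f_i|\le H$. The integers~$|d|f_i-|f|d_i$ are less
than~$B-1$ in absolute value. So the sum in the definition of~$\theta^\natural(f)$
is less than~$B^{p+1}$ in absolute value, and it vanishes only for~$f\in\bq d$.
This proves the first assertion, and shows that for such~$f$
\begin{equation}\label{eq:gen}
\theta^\natural(f)=0\implies f\in\bq d.
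\end{equation}
Let~$e\in Z_t\setminus\bq d$. By~\eqref{eq:gen}, $\theta^\natural(e)\ne0$. Hence
$\omega(e,d)\ne0$ and $t=-\theta^\natural(e)/\omega(e,d)\ne0$, which gives the
second assertion. For~$e'\in Z_t$ set~$f=\omega(e',d)e-\omega(e,d)e'$. Then
$\theta_t(f)=\omega(f,d)=0$, so~$\theta^\natural(f)=0$, and~$f\in\bq d$
by~\eqref{eq:gen}. Thus~$e'$ lies in the span of~$d$ and~$e$.
\end{proof}
Let~$t$ be a wall with denominator~$u$, and let~$0\ne\gamma\in Z_t$. Set
$$
\theta^\pm_{t,\gamma}=u(W|d|^2+1)\,\theta_t\pm\omega(\cdot,\gamma).
$$
These forms are integral and refine~$\theta_t$. By the Lemma, they vanish at a
vector~$0\le e\le d$ only if~$e\in\bq\gamma$. In particular, they are generic
for~$\gamma$.

\subl{T20}
We can now define the trees, by induction on~$|d|$ for all data at once.
\begin{defn}
Let~$d\ne0$ and~$\theta(d)=0$. The set~$\Ct(\Cd,d,\theta)$ and the function~$\sz$
on it are as follows.
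\begin{enumerate}
\item[(i)] Suppose that~$\supp d=\{i\}$. If~$d=e_i$, the set has one element, of
size~$k_i$. Otherwise it is empty.
\item[(ii)] Suppose that~$\supp d=\{i,j\}$, where~$m=\omega(e_i,e_j)\ge0$. If~$m>0$
and~$\theta(e_i)<0$, the set consists of the pairs~$(n,r)$ with
$1\le r\le K^m_{k_i,k_j}(d_i,d_j;n)$, and~$\sz(n,r)=n$. Otherwise it is empty.
\item[(iii)] Suppose that~$\#\supp d\ge3$. An element~$T$ consists of
\begin{enumerate}
\item[(a)] a rational number~$t>0$;
\item[(b)] distinct pairs $(\gamma_1,T_1),\dots,(\gamma_h,T_h)$, listed in
lexicographic order, and positive integers~$m_1,\dots,m_h$, such that
the~$\gamma_s$ are non-zero, not all in~$\bq d$, and
$$
\gamma_s\in Z_t,\qquad \sum_sm_s\gamma_s=d,\qquad
T_s\in\Ct(\Cd,\gamma_s,\theta^+_{t,\gamma_s});
$$
\item[(c)] an element~$U$ of $\Ct(\Cd',\mathbf m,-\omega'(\cdot,\mathbf m))$,
where~$\mathbf m=(m_1,\dots,m_h)$ and~$\Cd'$ is the datum on~$\{1,\dots,h\}$ with
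$$
\omega'(e_s,e_{s'})=\omega(\gamma_s,\gamma_{s'}),\qquad k'_s=\sz T_s.
$$
\end{enumerate}
We set~$\sz T=\sz U$, and regard~$T_1,\dots,T_h,U$ as the subtrees of the root
of~$T$.
\end{enumerate}
\end{defn}
The recursion is well-founded. Indeed, $|\gamma_s|<|d|$ for all~$s$. Moreover,
$t$ is a wall, so the~$\gamma_s$ lie in a plane by Lemma~\ref{T10}.
Since~$\#\supp d\ge3$, they cannot all be standard basis vectors, and so
\begin{equation}\label{eq:drop}
2\le|\mathbf m|<|d|.
\end{equation}
It follows by induction that the sets are finite. Observe also
that~$-\omega'(\cdot,\mathbf m)$ is generic for~$\mathbf m$. For it vanishes
at~$\mathbf n$ only if~$\sum_sn_s\gamma_s\in\bq d$, and~$\omega'$ is zero on the
set of such~$\mathbf n$.

\subl{T30}
The key step is the following description of what happens at a wall. Fix a
wall~$t$. For~$0\ne\gamma\in Z_t$, let~$\Omega_\gamma^\pm$ be the invariant
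of~$\Cd$ for the vector~$\gamma$ and the form~$\theta^\pm_{t,\gamma}$.
\begin{prop}
Suppose that for each~$\gamma\in Z_t\setminus\{0,d\}$ we are given a finite
set~$I_\gamma$ and positive integers~$k_s$, $s\in I_\gamma$, such
that~$\Omega^+_\gamma=\sum_{s\in I_\gamma}[k_s]$. Let~$I'$ be the disjoint union of
the~$I_\gamma$. Define~$\phi:\bz^{I'}\to\bz^I$ by~$\phi(e_s)=\gamma$
for~$s\in I_\gamma$, let~$\omega'$ be the pull-back of~$\omega$, and
set~$\Cd'=(I',\omega',(k_s))$. Then
$$
\Omega_d^--\Omega_d^+=\sum_{\mathbf m}
\Omega_{\mathbf m}^{-\omega'(\cdot,\mathbf m)}(\Cd'),
$$
where~$\mathbf m\in\bn^{I'}$ runs over the vectors such that~$\phi(\mathbf m)=d$
and~$\phi(e_s)\notin\bq d$ for some~$s\in\supp\mathbf m$.
\end{prop}
\begin{proof}
We work modulo~$J_d$. The series~$g=A(\Cd)_0^{\theta_t}$ is supported on~$Z_t$. By
Lemma~\ref{T10}, the rays through the non-zero points of~$Z_t$ can be numbered
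$\rho_1,\dots,\rho_N$ so that~$\omega(\rho_i,\rho_j)>0$ for~$i<j$. By induction on
the degree, $g=g_1\cdots g_N$ with~$g_i\in G$ supported on~$\rho_i$.
If~$\gamma\in\rho_i$, the form~$\omega(\cdot,\gamma)$ is positive on the earlier
rays and negative on the later ones. So~$g_i$ is the middle factor of~$g$ for that
form. On~$Z_t$ the latter agrees with~$\theta^+_{t,\gamma}$. Lemma~\ref{G10}(i) now
gives
$$
g_i=E\Big(\sum_{0\ne\gamma\in\rho_i\cap Z_t}\Omega_\gamma^+x^\gamma\Big).
$$
For the same reason, $\Omega_d^-=\Omega_d^{-\omega(\cdot,d)}(g)$.

Let~$g'$ be the same product with the term~$\Omega_d^+x^d$ omitted. Since~$x^d$ is
central modulo~$J_d$, we have~$g=g'E(\Omega_d^+x^d)$, and hence
$$
\Omega_d^--\Omega_d^+=\Omega_d^{-\omega(\cdot,d)}(g').
$$
Number~$I'$ compatibly with the order of the rays. Then~$\Cd'$ is ordered. The map
$x^{\mathbf n}\mapsto x^{\phi(\mathbf n)}$ is a homomorphism of algebras, and by
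Lemma~\ref{G30} it sends~$A(\Cd')$ to~$g'$. Therefore it sends the middle factor
of~$A(\Cd')$ for~$\theta'=-\omega(\phi(\cdot),d)$ to the middle factor of~$g'$
for~$-\omega(\cdot,d)$. The form~$\omega'$ vanishes on~$\ker\theta'$, and the
homomorphism commutes with~$E$. Thus
$$
\Omega_d^{-\omega(\cdot,d)}(g')=\sum_{\phi(\mathbf m)=d}
\Omega_{\mathbf m}^{\theta'}(\Cd').
$$
If~$\phi(\mathbf m)=d$, then~$\theta'=-\omega'(\cdot,\mathbf m)$. Finally, suppose
that~$\phi(e_s)\in\bq d$ for all~$s\in\supp\mathbf m$. Then~$\omega'$ and~$\theta'$
vanish on that support, so the middle factor is~$E(\sum_s[k_s]x_s)$
modulo~$J_{\mathbf m}$. As~$|\mathbf m|\ge2$, the corresponding term is zero.
\end{proof}
\begin{cor}[Theorem~\ref{thm1}]
If~$\theta$ is generic for~$d$, then
$\Omega_d^\theta(\Cd)=\sum_{T\in\Ct(\Cd,d,\theta)}[\sz T]$.
\end{cor}
\begin{proof}
Suppose first that~$\#\supp d\le2$. Then~$A(\Cd)$ is given by Lemma~\ref{G30}.
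If~$\omega=0$, the middle factor is a product of some of the~$E([k_i]x_i)$, which
agrees with the Definition. Suppose that~$\omega(e_i,e_j)>0$. By genericity,
$\theta(e_i)$ and~$\theta(e_j)$ are non-zero and have opposite signs.
If~$\theta(e_i)>0$, then~$E([k_i]x_i)E([k_j]x_j)$ is already of the
form~\eqref{eq:fact} and the middle factor is~$1$. If~$\theta(e_i)<0$, apply
Corollary~\ref{K10}.

Now let~$\#\supp d\ge3$ and use induction on~$|d|$. By Lemma~\ref{G10}(ii) we may
replace~$\theta$ by~$\theta^\natural=\theta_0$. The function
$t\mapsto\Omega_d^{\theta_t}(\Cd)$ is constant between consecutive walls. It
equals~$\Omega_d^-$ just before a wall and~$\Omega_d^+$ just after it. For~$t$
large, $\theta_t$ refines~$\omega(\cdot,d)$, and so the function vanishes by
Lemma~\ref{G20}. Therefore~$\Omega_d^\theta(\Cd)$ is the sum
of~$\Omega_d^--\Omega_d^+$ over all walls.

By the induction hypothesis, the Proposition applies with
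$I_\gamma=\Ct(\Cd,\gamma,\theta^+_{t,\gamma})$ and with the sizes as the~$k_s$. The
vectors~$\mathbf m$ which occur in it are precisely the choices in part~(b) of
Definition~\ref{T20}(iii). By~\eqref{eq:drop}, the induction hypothesis also applies
to each term of the sum. It expresses that term as the sum of~$[\sz U]$ over the
choices in part~(c).
\end{proof}

\subl{T40}
It remains to show that trees can be recognised efficiently. Lengths are measured
with respect to the input~$(\Cd,d,\theta)$, written as in Theorem~\ref{thm2}.
\begin{prop}
The elements of~$\Ct(\Cd,d,\theta)$ have polynomial length, and membership in that
set can be tested in polynomial time.
\end{prop}
\begin{proof}
Each node of a tree has its own datum, vector and form, which are determined by the
input and by the labels. We bound the number of nodes and then each of these.

$1^\circ$. Give a node with the vector~$d'$ the weight~$|d'|-1$. At a node of
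type~(iii),
$$
\sum_s(|\gamma_s|-1)+(|\mathbf m|-1)\le
\sum_sm_s(|\gamma_s|-1)+|\mathbf m|-1=|d'|-1.
$$
By~\eqref{eq:drop}, $U$ and at least one of the~$T_s$ have positive weight. Hence
there are fewer than~$2|d|$ nodes of positive weight. Nodes of weight zero are
leaves, and each node has at most~$|d|+1$ children. So a tree has~$O(|d|^2)$ nodes
and depth at most~$|d|$.

$2^\circ$. Let~$C$ be the largest of~$W$ and the~$k_i$ in the input. Give each
vertex of the input datum the mass~$w_i=1$. Give the vertex~$s$ of a datum~$\Cd'$
in~(iii)(c) the mass~$w(\gamma_s)$, masses being extended linearly.
Then~$w(\mathbf m)=w(d')$, so the vector of every node has mass at most~$|d|$.
Suppose that a datum satisfies
\begin{equation}\label{eq:mass}
|\omega(e_i,e_j)|\le Cw_iw_j,\qquad k_i\le Cw_i^2+2.
\end{equation}
We claim that a tree with that datum and the vector~$d'$ has size at
most~$Cw(d')^2+2$, and that all the data in it satisfy~\eqref{eq:mass}. This is clear
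in case~(i), and is Lemma~\ref{K20}(i) in case~(ii). In case~(iii), the claim for
the~$T_s$ shows that~$\Cd'$ satisfies~\eqref{eq:mass}, and we can then apply the
claim to~$U$. Thus all the integers in all the data are at most~$C|d|^2+2$. By
Lemma~\ref{K20}(ii), the multiplicities at the leaves are computable in polynomial
time. In particular, the labels~$r$ have polynomial length.

$3^\circ$. The form attached to a subtree~$U$ is bounded by~$2^\circ$. By
Lemma~\ref{T10} and~$2^\circ$, the passage from~$\theta$ to~$\theta^\natural$, to a
wall~$t$ and to~$\theta^+_{t,\gamma}$ increases the binary length of the
coefficients by at most a fixed polynomial, which does not depend on~$\theta$. Since
the depth is at most~$|d|$, all forms and all labels~$t$ have polynomial length.

To test a candidate, reject it if it violates any of these bounds. Otherwise read the
sizes off its leaves, compute the datum and the form at each node, and check the
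conditions of Definition~\ref{T20} there. No list of walls is required, since the
conditions in~(iii)(b) themselves imply that~$t$ is a wall. The lexicographic order
in~(iii)(b) ensures that each tree is written in exactly one way.
\end{proof}
\begin{cor}[Theorem~\ref{thm2}]
The numbers~$N_d^\theta(n)$ and the coefficients of~$\Omega_d^\theta(\Cd)$ are values
of functions in~$\#P$.
\end{cor}
\begin{proof}
By Corollary~\ref{T30}, $N_d^\theta(n)$ is the number of trees of size~$n$. The
coefficient of~$v^j$ is the number of trees whose size exceeds~$|j|$ and has the
parity of~$j+1$. Now apply the Proposition. The statement about intersection
cohomology follows from Corollary~\ref{G30}.
\end{proof}

\subl{T50}
Let us show that the numbers~$N_d^\theta(n)$ are $\#P$-hard, already for smooth moduli
spaces. Take positive integers~$w_1,\dots,w_p$ and~$c\in\frac12+\bz$
with~$0<c<\sum w_i$. Let~$Q$ have~$p$ sources, each joined by one arrow to each of two
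sinks, and let~$d=(1,\dots,1)$. Let~$\theta$ equal~$2w_i$ on the sources, and~$-2c$
and~$2c-2\sum w_i$ on the sinks. Then~$\theta(e)\ne0$ for~$0<e<d$, and~$M_d^\theta$ is
a quotient of~$(\mathbf P^1)^p$ by the multiplicative group. By~\cite{Kir}, its
Poincar\'e polynomial in~$q=v^2$ is
$$
\sum_S\frac{q^{\#S}-q^{p-\#S}}{1-q},
$$
the sum being over the subsets~$S$ such that~$\sum_{i\in S}w_i<c$. After adding~$p+1$
further weights greater than~$c$, every such~$S$ contains fewer than half of the
sources. Then~$N_d^\theta(p-2j)$, with the new value of~$p$, is the number of solutions
of this knapsack inequality with~$j$ elements. Counting the solutions of a knapsack
inequality is $\#P$-hard.

\subl{T60}
We conclude with a consequence for quantum theta functions. Take all~$k_i=1$. The
middle factors of~$A(\Cd)$ are then the wall functions of the quantum cluster
scattering diagram, with the quantum parameter~$v$ (cf.~\cite{DaM}). The Laurent
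coefficients of a theta function are sums, over broken lines, of products of the
following numbers~$b_j$. Let~$g=E(\sum_n\Omega_nx^{n\gamma})$ be a wall function, and
let~$z$ be a monomial such that~$x^\gamma z=v^{2r}zx^\gamma$, $r\ne0$. Let~$\epsilon$
be the sign of~$r$, and expand in normalised monomials:
$$
g^{\epsilon}zg^{-\epsilon}=\sum_{j\ge0}b_j\,v^{rj}zx^{j\gamma}.
$$
\begin{cor}
The~$b_j$ are Lefschetz polynomials. Hence so are the Laurent coefficients of the
quantum theta functions of any skew-symmetric quantum cluster algebra.
\end{cor}
\begin{proof}
Moving~$z$ to the left, we find that
$$
g^\epsilon zg^{-\epsilon}=z\Exp\Big(\sum_nv^{rn}P_nx^{n\gamma}\Big),\qquad
P_n=[\,|r|n\,]\,\Omega_n.
$$
The~$P_n$ are Lefschetz polynomials by Theorem~\ref{thm1}. Recall that~$v=-y$. Hence
$v^{-rni}s_{(i)}(v^{rn}P_n)$ equals~$s_{(i)}(P_n)$ if~$rn$ is even,
and~$s_{(1^i)}(P_n)$ if~$rn$ is odd. Each~$b_j$ is a finite sum of products of such
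terms, and Lemma~\ref{P10} applies.
\end{proof}

\end{document}
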